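\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\PT}{P^{\T}}
\newcommand{\ET}{E^{\T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bg}{\bar\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Av}[1]{\Big\langle #1\Big\rangle}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{\bf Exact avalanche size asymptotics for sandpiles on Galton--Watson trees}
\author{Claude}
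\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the asymptotics of the avalanche size distribution of the Abelian
sandpile on a supercritical Galton--Watson tree. If the offspring mean is
finite, then on almost every infinite tree the probability of exactly $t$
topplings is asymptotic to $c\,t^{-3/2}$, with an explicit constant $c$ that
does not depend on the tree. If the mean is infinite, the mean-field exponent
fails: an offspring tail of index $\alpha\in(0,1)$ gives the exponent
$(2+\alpha)/(1+\alpha)$ in place of $3/2$. For every supercritical offspring
law we obtain the quenched and annealed asymptotics of the Laplace transform.
The proofs use a spectral gap for the harmonic flow on the tree.

\smallskip\noindent\textbf{Subclass:} 60K35, 60J80, 82C20
\end{abstract}

\section{Introduction and results}

In the Abelian sandpile model \cite{BTW88,D90} each vertex of a graph holds
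some grains, and a vertex holding at least as many grains as its degree
\emph{topples}, passing one grain along each incident edge. Adding a grain to
a stationary configuration sets off an \emph{avalanche} of topplings. A basic
question is how the law of the number $S$ of topplings decays.

On regular trees Dhar and Majumdar \cite{DM90} found that $S=t$ has
probability of order $t^{-3/2}$. Hutchcroft \cite{H20} proved that $S>t$ has
probability of order $t^{-1/2}$ on a wide class of high-dimensional graphs of
bounded degree. For supercritical Galton--Watson trees, J\'arai, Ruszel and
Saada \cite{JRS20} proved a tail upper bound $Ct^{-1/2}$ for all offspring
laws. They proved a lower bound of the same order when the offspring law has
an exponential moment, with a constant depending on the tree in the quenched
case. To our knowledge these are the best previous results for this model.
For scale-free networks, Goh, Lee, Kahng and Kim \cite{GLKK03} predicted from
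a branching process approximation that heavy-tailed degrees change the
exponent.

Here we identify the exact condition for mean-field behaviour, replace the
bounds on tails by asymptotics for point probabilities, and treat the
heavy-tailed regime.

Let $\T$ be a Galton--Watson tree with root $o$, law $\Prob$ and expectation
$\E$. Let $Z$ be the number of children of $o$. We write
$\bp=\{p_k\}_{k\ge0}$ for the law of $Z$, $f$ for its generating function and
$m\in(1,\infty]$ for its mean. Leaves are allowed. Let $F$ be the event that
$\T$ is infinite and $q=1-\Prob[F]$. On $F$, let $\nu_\T$ be the sandpile
measure and $S$ the number of topplings caused by adding a grain at $o$. Let
$\cC$ be the effective conductance from $o$ to infinity ($\cC=0$ off $F$), and
put
\[
 \gamma=\frac{\cC}{1+\cC},\qquad \bg=\E[\gamma],\qquad
 L(r)=\E[e^{-r\gamma}],\qquad w(r)=-L'(r),\qquad I=\int_q^1f(a)\,da .
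\]

\begin{theorem}\label{thm:mf}
If $m<\infty$, then
\[
 \sigma^2:=\frac1I\int_0^\infty w(r)^3f''(L(r))\,dr\in(0,\infty),
\]
and a.s.\ on $F$, as $t\to\infty$,
\[
 \nu_\T[S=t]\sim\frac{1}{\sqrt{2\pi\sigma^2}}\;t^{-3/2},\qquad
 \nu_\T[S>t]\sim\sqrt{\frac{2}{\pi\sigma^2}}\;t^{-1/2}.
\]
If $m=\infty$, then $t^{1/2}\nu_\T[S>t]\to0$ a.s.\ on $F$.
\end{theorem}

So the mean-field lower bound holds if and only if $m<\infty$, and the constant
is deterministic. For the $d$-ary tree, $\sigma^2=(d-1)^3/d$. To cover all
offspring laws, let $\kappa(\xi)=1-f(1-\xi)$ for $0\le\xi\le1$, let
$\kappa(\xi)=\kappa(1)$ for $\xi>1$, and define
\[
 \Psi(\xi)=\int_0^\xi\kappa(a)\,da,\qquad
 \lambda(s)=\begin{cases}\sqrt{2s}/\sigma&\text{if }m<\infty,\\
 \Psi^{-1}(Is)/\bg&\text{if }m=\infty.\end{cases}
\]

\begin{theorem}\label{thm:laplace}
For every offspring law with $1<m\le\infty$, a.s.\ on $F$,
\[
 E_{\nu_\T}\big[1-e^{-sS}\big]\sim\lambda(s)\qquad\text{as }s\downarrow0 .
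\]
In particular, $E_{\nu_\T}[S\wedge t]$ is of order $t\lambda(1/t)$.
\end{theorem}

For point probabilities we use the assumption
\begin{equation}\label{e:R}
 \kappa\text{ is regularly varying at $0$ with index }\alpha\in(0,1].
 \tag{R-$\alpha$}
\end{equation}
It holds with $\alpha=1$ whenever $m<\infty$. It also holds if $\Prob[Z>k]$ is
regularly varying with index $-\alpha$. Under \eqref{e:R}, $\lambda$ is
regularly varying at $0$ with index $\beta=1/(1+\alpha)\in[1/2,1)$.

\begin{theorem}\label{thm:local}
Assume \eqref{e:R}. There is a deterministic sequence $\bar P_t$ such that,
a.s.\ on $F$,
\[
 \nu_\T[S=t]=\bar P_t+O(t^{-2}\log^4t),\qquad
 \bar P_t\sim\frac{\beta}{\Gamma(1-\beta)}\,\frac{\lambda(1/t)}{t}.
\]
Hence $\nu_\T[S>t]\sim\lambda(1/t)/\Gamma(1-\beta)$. Conversely, suppose that
with positive probability $\nu_\T[S>t]$ is regularly varying with index
$-\beta\in(-1,0)$. Then \eqref{e:R} holds with $\alpha=1/\beta-1$.
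\end{theorem}

For example, if $\Prob[Z>k]\sim ak^{-\alpha}$ with $0<\alpha<1$, then
\[
 \nu_\T[S=t]\sim\frac{\beta}{\bg\,\Gamma(1-\beta)}
 \Big(\frac{(1+\alpha)I}{a\,\Gamma(1-\alpha)}\Big)^{\beta}\,
 t^{-\frac{2+\alpha}{1+\alpha}} .
\]
This is the exponent predicted in \cite{GLKK03} for networks with degree
exponent $2+\alpha$, whose forward degrees have tail index $\alpha$. If
$\Prob[Z>k]\sim a/k$, the tail of $S$ has order $(t\log t)^{-1/2}$.

When \eqref{e:R} fails we claim no pointwise asymptotics. The second part of
our annealed result shows that Theorem \ref{thm:laplace} cannot in general be
upgraded to an equivalence of quenched and annealed tails.

\begin{theorem}\label{thm:annealed}
(i) The asymptotics in Theorems \ref{thm:mf}--\ref{thm:local} also hold for
the annealed law $\E[\nu_\T[\,\cdot\,]\mid F]$. The error term in Theorem
\ref{thm:local} is then $O(t^{-2+\eps})$ for every $\eps>0$.

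(ii) There is an offspring law with $p_0=p_1=0$ for which
$\liminf_{t\to\infty}\nu_\T[S>t]/\E\big[\nu_\T[S>t]\big]=0$ a.s.
\end{theorem}

Like \cite{JRS20}, we use the waves of Ivashkevich, Ktitarev and Priezzhev
\cite{IKP94} and the description of a wave as a percolation cluster. We do not
use the conductance martingale. Instead we average the recursion for the
generating function of a wave against the stationary measure of the harmonic
flow, which cancels its linear part. That measure is due to Lyons, Pemantle
and Peres \cite{LPP95}; the form we use appears in Lin \cite{Lin} and
Rousselin \cite{Rou}. We prove a spectral gap for this flow, and it lets us
pass from averages to almost sure statements. Quenched asymptotics for
critical Bernoulli percolation on Galton--Watson trees were obtained in
\cite{Mic,AV,AL}, and averaging over a generation of logarithmic depth, as in
Section \ref{sec:local}, is used in \cite{AV,AL}. In our setting the edge
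probabilities depend on the whole subtree below the edge, and the annealed
cluster is not a single-type Galton--Watson tree.

Section \ref{sec:prelim} collects the tools. Section \ref{sec:laplace} treats
the Laplace transform of a wave, and Section \ref{sec:local} its point
probabilities. In Section \ref{sec:av} we pass to avalanches and prove
Theorems \ref{thm:mf}--\ref{thm:local}. Theorem \ref{thm:annealed} is proved
in Section \ref{sec:annealed}.

\section{Notation and preliminaries}\label{sec:prelim}

Constants $c,K\in(0,\infty)$ depend only on $\bp$ and may change from line to
line; $\asymp$ means equality up to such constants. We use standard facts on
regular variation from \cite[Chapter 1]{BGT}, and the following Tauberian
theorem \cite[Corollary 8.1.7]{BGT}.
\begin{itemize}
\item[(T)] Let $a_t\ge0$ be summable and $0<\beta<1$. Then
$\Lambda(s)=\sum_ta_t(1-e^{-st})$ is regularly varying at $0$ with index
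$\beta$ if and only if $\sum_{t>n}a_t$ is regularly varying with index
$-\beta$. In that case $\sum_{t>n}a_t\sim\Lambda(1/n)/\Gamma(1-\beta)$.
\end{itemize}

\subsection{The tree and its conductances}

Let $\T(v)$ be the subtree of descendants of $v$, rooted at $v$. For a
measurable function $\phi$ of rooted trees we write $\phi$ for $\phi(\T)$ and
$\phi_v$ for $\phi(\T(v))$. The children of $o$ are labelled $1,\dots,Z$, and
sums and products over $i$ run over them. Put $\theta=1-\gamma=1/(1+\cC)$. By
the series and parallel laws,
\[
 \cC=\sum_i\gamma_i\le Z,\qquad\gamma=\theta\,\cC .
\]

\begin{lemma}\label{lem:moments}
(i) $\E[\cC^{-j};F]<\infty$ for every $j\ge1$.

(ii) $\Prob[t\le|\T|<\infty]\le Ke^{-ct}$.

(iii) $B:=1+\sum_i|\T(i)|\one\{|\T(i)|<\infty\}$ satisfies
$\E[B^2/\cC^2;F]<\infty$.
\end{lemma}

\begin{proof}
(i) We argue as in \cite[Section 6]{JRS20}. Given $F$, the vertices with
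infinitely many descendants contain a subdivided binary tree whose branches
have geometrically distributed lengths. The unit flow that splits equally at
each branch point has energy
$\sum_{n\ge0}4^{-n}\times(\text{total length of the $2^n$ branches of order
$n$})$. This bounds $1/\cC$, and it has all moments by Minkowski's inequality.

(ii) If $q>0$, then given $F^c$ the tree is subcritical with generating
function $f(qz)/q$. This function is finite for some $z>1$, so the total
progeny has an exponential tail.

(iii) Let $Z'$ be the number of $i$ with $\T(i)$ infinite. Given $Z$ and
$Z'\ge1$, the variables $B$ and $\cC$ are independent, and $B^2$ has mean at
most $KZ^2$. By convexity,
$\cC^{-2}\le(Z')^{-3}\sum_{i:\gamma_i>0}\gamma_i^{-2}$, which has conditional
mean at most $K(Z')^{-2}$ by (i). Given $Z$, the variable $Z'$ is
$\mathrm{Bin}(Z,1-q)$, so $\E[(Z')^{-2};Z'\ge1\mid Z]\le KZ^{-2}$.
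\end{proof}

\subsection{Waves and spanning forests}

Assume $F$. For a finite connected $H\ni o$, identify $\T\setminus H$ to a
sink, and let $\nu_H$ be the uniform measure on recurrent configurations. Let
$P^H$ be the uniform measure on two-component spanning forests separating $o$
from the sink, and let $\fF_o$ be the component of $o$. For a.e.\ $\T$, as
$H\uparrow\T$, these measures converge weakly to $\nu_\T$ and $\PT$. Moreover
$S<\infty$ $\nu_\T$-a.s.\ and $|\fF_o|<\infty$ $\PT$-a.s. These facts need no
moment assumption; see \cite[Section 2.1]{JRS20}, based on
\cite{JW14,H18,JR08}.

By \cite[Lemma 4]{JRS20}, under $\PT$ the set $\fF_o$ is distributed as the
cluster of $o$ in the independent percolation in which \emph{the edge from $v$
to its parent is open with probability $\theta_v$}. We take this as the
definition of $\PT$ also when $\T$ is finite; then $\fF_o=\T$. Expectation
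under $\PT$ is written $\ET$.

A \emph{wave} consists of one toppling of $o$ followed by all topplings that
are possible without toppling $o$ again. Let $W^1,\dots,W^N$ be the sets
toppled in the successive waves, so that $S=\sum_i|W^i|$. The bijection of
\cite{IKP94} between waves and two-component forests gives
\begin{equation}\label{e:IKP}
 \sum_{i\ge1}\nu_H[N\ge i,\ W^i=A]=G_H\,P^H[\fF_o=A]
\end{equation}
(see also the proof of \cite[Lemma 3]{JRS20}). Here $G_H$ is the effective
resistance from $o$ to the sink, so $G_H\to1/\cC$.

Call $A\subset\T$ a \emph{rooted set} if it is finite and contains the
ancestors of each of its vertices. The empty set is allowed. Let $A^-$ be the
set of $v\in A$ such that all children of $v$, and of the ancestors of $v$,
lie in $A$. A wave leaves the height of a non-root vertex in it unchanged if
all its children topple, and lowers it otherwise. The root is unstable again
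exactly when all its children topple. Hence $W^{i+1}=(W^i)^-$, with
$W^{N+1}=\emptyset$, as in the proof of \cite[Lemma 1]{JRS20}. Since $\T$ is
infinite, $A^-\ne A$ for $A\neq\emptyset$. Thus
\[
 \Sigma(A):=|A|+|A^-|+|(A^-)^-|+\dots\le|A|^2 .
\]
On $F$ we put $Y=\Sigma(\fF_o^-)$.

\begin{lemma}\label{lem:identity}
A.s.\ on $F$, for all integers $t\ge1$,
\begin{equation}\label{e:identity}
 \cC\,\nu_\T[S=t]=\PT\big[|\fF_o|+Y=t\big]-\PT[Y=t].
\end{equation}
\end{lemma}

\begin{proof}
We have $S=\Sigma(W^1)$, so by telescoping
\[
 \one\{S=t\}=\sum_{i=1}^N
 \Big(\one\{\Sigma(W^i)=t\}-\one\{\Sigma((W^i)^-)=t\}\Big).
\]
Taking expectations and using \eqref{e:IKP} gives the finite volume version of
\eqref{e:identity}. The three events in \eqref{e:identity} depend only on the
ball of radius $t+1$, so we may let $H\uparrow\T$.
\end{proof}

\subsection{An invariant measure and a spectral gap}

For $\xi\ge0$ and for a function $\phi$ of trees, define
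\[
 h(\xi)=\int_0^\infty w(r)e^{-r\xi}\,dr
       =\E\Big[\frac{\gamma}{\gamma+\xi};F\Big],\qquad
 \av{\phi}=\E[h(\cC)\phi].
\]
Since $\gamma\le1$, we have $\bg/(1+\xi)\le h(\xi)\le1/(1+\xi)$. Therefore
\begin{equation}\label{e:h}
 \bg\,\theta\le h(\cC)\le\theta,\qquad\bg\,\gamma\le\cC h(\cC)\le\gamma .
\end{equation}
For a function $\rho$ of trees with values in $[0,1]$, let
\[
 Q\phi=\sum_i\theta_i\phi_i,\qquad
 Q_\rho\phi=\sum_i\theta_i\phi_i\prod_{j\ne i}\rho_j,\qquad
 Q^{(2)}_\rho\phi=\sum_{i\ne j}\theta_i\phi_i\,\theta_j\phi_j
 \prod_{k\ne i,j}\rho_k .
\]
Thus $Q^n\phi$ is the $\PT$-mean of the sum of $\phi_v$ over generation $n$ of
$\fF_o$. Write $L_\phi(r)=\E[e^{-r\gamma}\phi]$. Since
$h(\cC)=\int w(r)\prod_ie^{-r\gamma_i}dr$, the branching property gives, for
$\phi\ge0$,
\begin{equation}\label{e:product}
 \Av{\prod_i\rho_i}=\int wf(L_\rho),\qquad
 \av{Q_\rho\phi}=\int wL_{\theta\phi}f'(L_\rho),\qquad
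 \av{Q^{(2)}_\rho\phi}=\int wL_{\theta\phi}^2f''(L_\rho).
\end{equation}
The integrals are over $r\in(0,\infty)$. The substitution $a=L(r)$ turns
$w\,dr$ into Lebesgue measure on $(q,1)$. In particular $\av{1}=I$.

\begin{lemma}\label{lem:Q}
Let $\phi\ge0$ with $\av\phi<\infty$, and suppose $b:=1-\E[\rho]>0$. Then

(i) $\av{Q\phi}=\av\phi$;

(ii) $c\,\kappa(b)\av\phi\le\av{(Q-Q_\rho)\phi}\le K\kappa(b)\av\phi$;

(iii) $\av{Q_\rho^{(2)}\phi}\le K\av\phi^2\kappa(b)/b$.
\end{lemma}

\begin{proof}
(i) This is the stationarity of \cite{LPP95,Lin,Rou}; we include the short
computation. Let $\cC',\gamma'$ belong to an independent copy of $\T$. We have
$f(L(r))=\E[e^{-r\cC'}]$, so $wf'(L)=\E[\cC'e^{-r\cC'}]$. By
\eqref{e:product},
\[
 \av{Q\phi}=\E\Big[\phi\,\frac{\theta\,\cC'}{\cC'+\gamma};\,\cC'>0\Big]
 =\E\Big[\phi\,\frac{\gamma'}{\gamma'+\cC};\,\cC'>0\Big]=\av\phi,
\]
because both fractions equal $\cC'/(\cC+\cC'+\cC\cC')$.

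(ii) On $\{Z=k\}$ we have $h(\cC)\ge\bg/(k+1)$. Hence
\[
 \av{(Q-Q_\rho)\phi}\ge\bg\,\E[\theta\phi]\sum_{k\ge2}p_k\frac{k}{k+1}
 \big(1-(1-b)^{k-1}\big)
 \ge c\av\phi\sum_{k\ge2}p_k\big(1-(1-b)^k\big).
\]
The last sum is at least $\Prob[Z\ge2]\kappa(b)$, since $1-(1-b)^k$ increases
with $k$. For the upper bound, use $L_\rho\ge(L-b)_+$ and
$L_{\theta\phi}\le\av\phi/\bg$ in \eqref{e:product}, together with
\[
 \int_0^1\big[f'(a)-f'((a-b)_+)\big]da\le\kappa(b).
\]

(iii) Use $L_\rho\le L\wedge(1-b)$ in \eqref{e:product}, together with
\[
 \int_0^1f''(a\wedge(1-b))\,da\le f'(1-b)+bf''(1-b)\le2\kappa(b)/b .
\]
The last step holds because $bf'(1-b)$, $\frac12b^2f''(1-b)$ and $\kappa(b)$
are the probabilities that a $\mathrm{Bin}(Z,b)$ variable equals $1$, equals
$2$, and is positive.
\end{proof}

Define a probability measure $\mu$ and a Markov operator $\Pi$ on infinite
trees by
\[
 \mu(\phi)=\frac{\av{\cC\phi}}{\av{\cC}},\qquad
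 \Pi\phi=\frac{Q(\cC\phi)}{\cC}=\sum_{i:\gamma_i>0}\frac{\gamma_i}{\cC}\,\phi_i .
\]
This is the harmonic flow. By \eqref{e:h}, $d\mu/d\Prob\asymp\gamma$, and by
Lemma \ref{lem:Q}(i), $\mu(\Pi\phi)=\mu(\phi)$. Let $\|\cdot\|$ be the norm of
$L^2(\mu)$.

\begin{lemma}\label{lem:gap}
For $\phi\in L^2(\mu)$ we have $\|\phi\|^2-\|\Pi\phi\|^2\ge c\Var_\mu(\phi)$.
Consequently $\|\Pi^n\phi-\mu(\phi)\|\le e^{-cn}\|\phi\|$ for all $n$.
\end{lemma}

\begin{proof}
By invariance of $\mu$,
\[
 \|\phi\|^2-\|\Pi\phi\|^2=\mu\big(\Pi(\phi^2)-(\Pi\phi)^2\big)
 =\frac1{\av\cC}\,\E\Big[\frac{h(\cC)}{\cC}\sum_{i<j}\gamma_i\gamma_j
 (\phi_i-\phi_j)^2;F\Big].
\]
Fix $k\ge2$ with $p_k>0$, and keep only the event $\{Z=k\}$ and the pair
$(1,2)$. On this event $h(\cC)/\cC\ge\bg/(k(k+1))$, and $\T(1),\T(2)$ are
independent copies of $\T$. Since $d\mu/d\Prob\asymp\gamma$, what remains is
at least $c\Var_\mu(\phi)$. For the second claim, apply the first repeatedly
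to functions of mean zero.
\end{proof}

\section{The Laplace transform of a wave}\label{sec:laplace}

In this section $\bp$ is any supercritical law. For $\Re s>0$ let
\[
 g(s)=\ET\big[e^{-s|\fF_o|}\big],\qquad u(s)=1-g(s),\qquad x(s)=\theta u(s).
\]
The percolation description gives the recursion
\begin{equation}\label{e:rec}
 g(s)=e^{-s}\prod_i\big(1-x_i(s)\big).
\end{equation}
On $F$ put $y(s)=u(s)/\cC$, so that $x=\gamma y$, and let $\ell(s)=\mu(y(s))$.
Throughout this section $s>0$. The functions $y$ and $\ell$ are increasing and
concave, and $\ell(0+)=0$. In particular $s\le K\ell(s)$ for $s\le4$.

\begin{proposition}\label{prop:conc}
We have $\Var_\mu(y(s))\le Ks\,\ell(s)$ for $s\le4$. As $s\downarrow0$, we
have $\ell(s)/s\to\infty$, and $y(s)/\ell(s)\to1$ a.s.\ on $F$.
\end{proposition}

\begin{proof}
By \eqref{e:rec}, $u\le s+\sum_ix_i$, and $x_i\le s|\T(i)|$ when $\T(i)$ is
finite. Hence $y\le sB/\cC+\Pi y$ on $F$. Since $y$ and $\Pi y$ are
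nonnegative, it follows that $y^2-(\Pi y)^2\le2y\,sB/\cC$. By Lemma
\ref{lem:moments}, both $y\le1/\cC$ and $B/\cC$ are in $L^2(\mu)$. So Lemma
\ref{lem:gap} gives
\[
 \Var_\mu(y)\le Ks\|y\|\le Ks\big(\ell+\Var_\mu(y)^{1/2}\big).
\]
Thus $\Var_\mu(y)\le K(s\ell+s^2)\le Ks\ell$.

As $s\downarrow0$, the ratio $\ell(s)/s$ increases to
$\av{\one_F\ET|\fF_o|}/\av\cC$. This is infinite, because
$\one_F\ET|\fF_o|\ge\sum_nQ^n\one_F$ and $\av{Q^n\one_F}=\av{\one_F}>0$. For
large $j$ we can therefore choose $s_j\downarrow0$ with $\ell(s_j)/s_j=j^2$.
Then $\Var_\mu(y(s_j)/\ell(s_j))\le Kj^{-2}$, so $y(s_j)/\ell(s_j)\to1$
$\mu$-a.s., that is, a.s.\ on $F$. Both $y(s)/s$ and $\ell(s)/s$ are
nonincreasing. Hence for $s_{j+1}\le s\le s_j$,
\[
 \frac{j^2}{(j+1)^2}\,\frac{y(s_j)}{\ell(s_j)}\le\frac{y(s)}{\ell(s)}
 \le\frac{(j+1)^2}{j^2}\,\frac{y(s_{j+1})}{\ell(s_{j+1})}. \qedhere
\]
\end{proof}

The function $\kappa$ is concave and nondecreasing, with $\kappa(0)=0$ and
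$\kappa(\xi)/\xi\to m$ as $\xi\downarrow0$. So for $a\ge1$,
\begin{equation}\label{e:Psi}
 \kappa(a\xi)\le a\kappa(\xi),\qquad
 a\Psi(\xi)\le\Psi(a\xi)\le a^2\Psi(\xi),\qquad
 \tfrac12\xi\kappa(\xi)\le\Psi(\xi)\le\xi\kappa(\xi).
\end{equation}

\begin{proposition}\label{prop:ell}
If $m<\infty$, then $0<\sigma^2<\infty$. In all cases $\ell(s)\sim\lambda(s)$
as $s\downarrow0$, and
\begin{equation}\label{e:kappa}
 \ell(s)\,\kappa(\ell(s))\asymp s,\qquad0<s\le4 .
\end{equation}
\end{proposition}

\begin{proof}
Let $X(r)=\E[e^{-r\gamma}x(s)]$, so that $0\le X\le L$. By Proposition
\ref{prop:conc} and Lemma \ref{lem:moments}(ii),
\begin{equation}\label{e:X}
 \sup_{r\ge0}|X(r)-\ell\,w(r)|\le\E\big[\gamma|y-\ell|;F\big]
 +s\,\E\big[|\T|;F^c\big]=o(\ell).
\end{equation}
For $0\le\xi\le a<1$ let $R(a,\xi)=f(a-\xi)-f(a)+\xi f'(a)$. This is
nondecreasing in $\xi$, and $0\le R(a,\xi)\le\frac12\xi^2f''(a)$. By
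\eqref{e:product}, \eqref{e:rec} and Lemma \ref{lem:Q}(i),
\[
 \int wf(L-X)=e^s\av g,\qquad\int wf(L)=\av1,\qquad
 \int wXf'(L)=\av{Qu}=\av1-\av g .
\]
Combining these identities and using $\av g\to\av1=I$, we get
\begin{equation}\label{e:key}
 \int_0^\infty w\,R(L,X)\,dr=(e^s-1)\av g\sim Is .
\end{equation}

Suppose $m<\infty$. Then $0<\int wf''(L)=m-f'(q)<\infty$, and $0<w\le1$, so
$0<\sigma^2<\infty$. By \eqref{e:X}, $R(L,X)/\ell^2\to\frac12w^2f''(L)$ for
each $r>0$, and $R(L,X)/\ell^2\le Kf''(L)$. By dominated convergence,
\eqref{e:key} becomes $\frac12I\sigma^2\ell^2\sim Is$, as claimed.

Suppose $m=\infty$. Fix a small $\eps>0$. Since $w(0)=\bg$, we can choose
$r_0>0$ with $w(r_0)\ge(1-\eps)\bg$. Put $a_0=L(r_0)\in(0,1)$. The range
$r>r_0$ contributes $O(\ell^2)$ to \eqref{e:key}, since there
$f''(L)\le f''(a_0)$. For $r\le r_0$ and small $s$, \eqref{e:X} gives
$(1-2\eps)\bg\ell\le X(r)\le(1+\eps)\bg\ell$. For a constant $\xi\le a_0$,
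\[
 \int_0^{r_0}w\,R(L,\xi)\,dr=\int_{a_0}^1R(a,\xi)\,da
 =\Psi(\xi)+\int_{a_0-\xi}^{a_0}\big(f(a)-f(a_0)\big)da=\Psi(\xi)+O(\xi^2).
\]
Since $m=\infty$, we have $\xi^2=o(\Psi(\xi))$. By monotonicity of $R$ and
\eqref{e:Psi}, letting $s\downarrow0$ and then $\eps\downarrow0$ in
\eqref{e:key} gives $\Psi(\bg\ell)\sim Is$. By \eqref{e:Psi} again,
$\ell\sim\lambda$.

In both cases \eqref{e:kappa} follows for small $s$, and then on $(0,4]$ by
continuity.
\end{proof}

\section{Point probabilities for waves}\label{sec:local}

In this section we assume \eqref{e:R}, so $\ell$ is regularly varying at $0$
with index $\beta\in[1/2,1)$. Put
\[
 P_t=\PT\big[|\fF_o|=t\big],\qquad\bar P_t=\mu(P_t/\cC),\qquad
 \text{so that}\quad\ell(s)=\sum_t\bar P_t(1-e^{-st}).
\]

\begin{theorem}\label{thm:wave}
We have $\bar P_t\sim\frac{\beta}{\Gamma(1-\beta)}\lambda(1/t)/t$, and for
$n\ge2$,
\[
 \Av{\one_F\max_{n\le t\le2n}|P_t-\cC\bar P_t|}\le Kn^{-2}\log^2n .
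\]
\end{theorem}

The proof is by Fourier inversion. Let
$\cD=\{s:0<\Re s\le1,\ |\Im s|\le\pi\}$. If $\sum_t|a_t|<\infty$ and
$\hat a(s)=\sum_ta_te^{-st}$, then for any $n\ge1$,
\begin{equation}\label{e:inv}
 t^2a_t=\frac1{2\pi}\int_{-\pi}^\pi\hat a''(s)\,e^{st}\,d\tau,\qquad
 s=\tfrac1n+i\tau .
\end{equation}
So if the $a_t$ are functions of the tree, then for $n\ge2$,
\begin{equation}\label{e:inv2}
 \av{|\hat a''(s)|}\le\frac K{|s|}\ \text{ on }\cD
 \quad\Longrightarrow\quad
 \Av{\max_{n\le t\le2n}|a_t|}\le Kn^{-2}\log n .
\end{equation}
We shall also use the elementary bound
\begin{equation}\label{e:elem}
 |1-e^{-z}|\le2\wedge|z|\le4(1-e^{-|z|}),\qquad\Re z\ge0 .
\end{equation}

\begin{lemma}\label{lem:b}
For $s\in\cD$ we have $1-\E|1-x(s)|\ge c\,\ell(|s|)$.
\end{lemma}

\begin{proof}
Since $|1-u|\le1$, we have $|u|^2\le2\Re u$. Hence
$|1-\theta u|^2\le1-2\theta\gamma\Re u$, and so
\[
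 1-\E|1-x(s)|\ge\E[\theta\gamma\Re u(s)]=\sum_ta_t\,(1-\Re e^{-st}),\qquad
 a_t:=\E[\theta\gamma P_t].
\]
For real $s\downarrow0$ this sum equals
$\E[\gamma^2y(s);F]\sim\E[\gamma^2]\,\ell(s)$, by Proposition \ref{prop:conc}.
So (T) shows that the $a_t$ with $1<|s|t\le2$ have total mass at least
$c\,\ell(|s|)$ when $|s|\le s_0$, for some $s_0>0$. For these $t$ we have
$1-\Re e^{-st}\ge c$, which proves the claim for $|s|\le s_0$.

For $|s|>s_0$ use the term $t=1$. Here $1-\Re e^{-s}\ge c$. Also $a_1>0$,
since with positive probability $Z\ge1$ and all $\T(i)$ are infinite, and then
$P_1=\prod_i\gamma_i>0$.
\end{proof}

\begin{proposition}\label{prop:deriv}
For $s\in\cD$,
\[
 \av{|g'(s)|}\le K\frac{\ell(|s|)}{|s|},\qquad
 \av{|g''(s)|}\le K\frac{\ell(|s|)}{|s|^2},\qquad
 \av{|g''(s)-Qg''(s)|}\le\frac K{|s|}.
\]
\end{proposition}

\begin{proof}
Write $\ell=\ell(|s|)$, $\rho=|1-x(s)|\le1$ and $b=1-\E[\rho]$. By Lemma
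\ref{lem:b}, \eqref{e:Psi} and \eqref{e:kappa},
\[
 \kappa(b)\ge c|s|/\ell,\qquad b\,\kappa(b)\ge c|s| .
\]
For fixed $s$, the derivatives of $g$ are bounded uniformly in the tree, so
the averages below are finite.

Differentiate \eqref{e:rec}, noting that $(1-x_i)'=\theta_ig_i'$. This gives
$|g'|\le1+Q_\rho|g'|$. By Lemma \ref{lem:Q}(i),(ii),
$\av{|g'|}\le K/\kappa(b)\le K\ell/|s|$. Differentiating once more,
\begin{equation}\label{e:second}
 g''=V+\sum_i\theta_ig_i''\;e^{-s}\prod_{j\ne i}(1-x_j),\qquad\text{where}\quad
 |V|\le1+2Q|g'|+Q^{(2)}_\rho|g'| .
\end{equation}
By Lemma \ref{lem:Q}(i),(iii), $\av{|V|}\le K/(b\kappa(b))\le K/|s|$. Since
$|g''|\le|V|+Q_\rho|g''|$, Lemma \ref{lem:Q}(ii) gives
$\av{|g''|}\le K\av{|V|}/\kappa(b)\le K\ell/|s|^2$.

For the last bound, let $\tilde\rho=1-x(|s|)$. The factor
$e^{-s}\prod_{j\ne i}(1-x_j(s))$ is the Laplace transform of a nonnegative
random variable. By \eqref{e:elem}, it differs from $1$ by at most
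$4(|s|+1-\prod_{j\ne i}\tilde\rho_j)$. Hence \eqref{e:second} yields
\[
 |g''-Qg''|\le|V|+4|s|\,Q|g''|+4(Q-Q_{\tilde\rho})|g''| .
\]
Now $1-\E[\tilde\rho]=\E[x(|s|)]\le K(\ell+|s|)\le K\ell$. By Lemma
\ref{lem:Q}(ii), the last term has average at most
$K\kappa(\ell)\,\ell/|s|^2\le K/|s|$. The other two terms satisfy the same
bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wave}]
By \eqref{e:elem}, $|\ell(s)|\le4\ell(|s|)$. So the holomorphic functions
$z\mapsto\ell(z/t)/\ell(1/t)$ are locally bounded on $\{\Re z>0\}$, uniformly
in $t$. They converge to $z^\beta$ for $z>0$. By Vitali's theorem they
converge on the whole half-plane, together with their derivatives. Apply
\eqref{e:inv} with $n=t$ and rescale:
\[
 \frac{t\bar P_t}{\ell(1/t)}=\frac1{2\pi}\int_{-\pi t}^{\pi t}
 \frac{-\ell''(z/t)}{t^2\,\ell(1/t)}\,e^z\,d\tau,\qquad z=1+i\tau .
\]
Fix $\beta'\in(\beta,1)$. We have $-\ell''=\av{\one_Fg''}/\av\cC$. So
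Proposition \ref{prop:deriv} and Potter's bounds show that the integrand is at
most $K|z|^{\beta'-2}$ in modulus. By dominated convergence, the limit is
\[
 \frac{\beta(1-\beta)}{2\pi}\int_{-\infty}^\infty z^{\beta-2}e^z\,d\tau
 =\frac{\beta(1-\beta)}{\Gamma(2-\beta)}=\frac\beta{\Gamma(1-\beta)}.
\]
With Proposition \ref{prop:ell}, this proves the first claim.

For the second claim, write, on $F$ and for an integer $M\ge1$,
\[
 P_t-\cC\bar P_t=\sum_{j<M}Q^j(P_t-QP_t)+Q^M(\one_{F^c}P_t)
 +\cC\,\big(\Pi^M(P_t/\cC)-\bar P_t\big).
\]
We bound the average of the maximum over $n\le t\le2n$ of each term, using
that $Q$ is positive and preserves $\av\cdot$.
\begin{itemize}
\item The sequence $P_t-QP_t$ has transform $g-Qg$. By Proposition
\ref{prop:deriv} and \eqref{e:inv2}, the first term contributes at most
$KMn^{-2}\log n$.
\item The second contributes at most $Ke^{-cn}$, by Lemma
\ref{lem:moments}(ii).
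\item The third contributes at most $Kne^{-cM}\|1/\cC\|$, by Lemma
\ref{lem:gap} and a sum over $t$.
\end{itemize}
Taking $M$ to be a large multiple of $\log n$ completes the proof.
\end{proof}

\section{From waves to avalanches}\label{sec:av}

By Lemma \ref{lem:identity}, it remains to show that $Y$ is negligible.

\subsection{The later waves}

Call a vertex $v$ \emph{full} if the edges to all its children are open. Under
$\PT$ these events are independent. Their probabilities are $\chi_v$, where
$\chi=\prod_i\theta_i$. The set $\fF_o^-$ consists of the full vertices whose
ancestors are all full. For a rooted set $A$, let $\partial A$ be the set of
children of vertices of $A$ that are not in $A$, with
$\partial\emptyset=\{o\}$. Then
\[
 \PT[\fF_o^-=A]=\prod_{v\in A}\chi_v\prod_{v\in\partial A}(1-\chi_v).
\]
The next lemma holds for every supercritical law.

\begin{lemma}\label{lem:exp}
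There is $\delta=\delta(\bp)>0$ with the following property. If $\omega\ge0$
is a function of trees with $\av\omega\le\delta$, then
\[
 J(\omega):=\sum_{A\text{ rooted}}e^{\delta|A|}\prod_{v\in A}\chi_v
 \prod_{v\in\partial A}(1-\chi_v+\omega_v)
\]
satisfies $\av{J(\omega)}\le2$. In particular,
\begin{equation}\label{e:Y}
 \Av{\one_F\,\ET\big[e^{\delta\sqrt Y}\big]}\le2 .
\end{equation}
\end{lemma}

\begin{proof}
Define nonnegative functions by $U^{(0)}=\omega$ and
\[
 1+U^{(n+1)}=1-\chi+\omega+e^\delta\chi\prod_i\big(1+U_i^{(n)}\big).
\]
By induction, $1+U^{(n)}$ bounds the part of $J(\omega)$ coming from sets $A$
within distance less than $n$ of $o$. Writing $U=U^{(n)}$ and expanding the
product, we get
\[
 U^{(n+1)}=\omega+(e^\delta-1)\chi+e^\delta\big(Q_\theta U+U^*\big),
\]
where $U^*\ge0$ collects the terms with at least two factors $U_i$.

Since $1-\E[\theta]=\bg>0$, Lemma \ref{lem:Q} gives
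$\av{Q_\theta U}\le(1-c_1)\av U$ for some $c_1\in(0,1)$. Put $a=1-\bg$ and
$\xi=\E[\theta U]\le\av U/\bg$. If $\av U\le\bg^2/2$, then
$a+\xi\le1-\bg/2$, and so
\[
 \av{U^*}\le\E[U^*]=f(a+\xi)-f(a)-\xi f'(a)\le K_1\av U^2 .
\]
Let $\eta=\min\{\bg^2/2,\,c_1/(2K_1)\}$. Choose $\delta\le\eta$ so small that
$3\delta+e^\delta(1-c_1/2)\eta\le\eta$. Then $\av{U^{(n)}}\le\eta$ for all
$n$, by induction, and $\av{J(\omega)}\le1+\eta$ by monotone convergence. For
\eqref{e:Y}, take $\omega=0$ and recall that $Y\le|\fF_o^-|^2$.
\end{proof}

\begin{lemma}\label{lem:shift}
Assume \eqref{e:R}. For $n\ge2$,
\[
 \Av{\one_F\max_{n\le t\le2n}\big|\PT[|\fF_o|+Y=t]-P_t\big|}\le Kn^{-2}\log n .
\]
\end{lemma}

\begin{proof}
On $F$ let $D(s)=\ET[e^{-s|\fF_o|}(e^{-sY}-1)]$. By \eqref{e:inv2}, it
suffices to show that $\av{\one_F|D''(s)|}\le K/|s|$ on $\cD$. Let
\[
 \tilde g(s)=\ET\big[e^{-s|\fF_o|};\,o\text{ is not full}\big]
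 =g(s)-e^{-s}\prod_i\theta_ig_i(s),
\]
so that $|\tilde g|\le1-\chi$. Differentiating and using $|g_i|\le1$,
\[
 |\tilde g'|\le|g'|+1+Q|g'|,\qquad
 |\tilde g''|\le|g''|+1+2Q|g'|+Q|g''|+Q^{(2)}_\theta|g'| .
\]
By Lemma \ref{lem:Q} and Proposition \ref{prop:deriv},
$\av{|\tilde g'|}\le K/|s|$ and $\av{|\tilde g''|}\le K/|s|^2$. So there is
$c_2=c_2(\bp)>0$ such that $\omega=c_2(|s||\tilde g'|+|s|^2|\tilde g''|)$
satisfies $\av\omega\le\delta$ for all $s\in\cD$.

On $\{\fF_o^-=A\}$, the set $\fF_o$ is the disjoint union of $A$ and the open
clusters of the vertices $v\in\partial A$ in $\T(v)$. Therefore
\[
 D=\sum_A\Big(\prod_{v\in A}\chi_v\Big)\,e_A\,\Phi_A,\qquad
 e_A=e^{-s|A|}\big(e^{-s\Sigma(A)}-1\big),\qquad
 \Phi_A=\prod_{v\in\partial A}\tilde g_v .
\]
The series converges uniformly on $\{\Re s>0\}$, so it can be differentiated
term by term. Since $\Sigma(A)\le|A|^2$,
\[
 |e_A|\le K|s|e^{\delta|A|},\qquad|e_A'|+|e_A''|\le Ke^{\delta|A|}.
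\]
By the product rule and the definition of $\omega$, for $j=0,1,2$,
\[
 |\Phi_A^{(j)}|\le K|s|^{-j}\prod_{v\in\partial A}(1-\chi_v+\omega_v).
\]
Hence $|D''|\le KJ(\omega)/|s|$, and Lemma \ref{lem:exp} finishes the proof.
\end{proof}

\subsection{Quenched asymptotics}

\begin{proof}[Proof of Theorem \ref{thm:laplace}]
Multiply \eqref{e:identity} by $1-e^{-st}$ and sum over $t$. This gives
$\cC\,E_{\nu_\T}[1-e^{-sS}]=\ET[e^{-sY}(1-e^{-s|\fF_o|})]$. Hence
\begin{equation}\label{e:compare}
 0\le y(s)-E_{\nu_\T}[1-e^{-sS}]\le s\,\ET[Y]/\cC .
\end{equation}
By \eqref{e:Y}, $\ET[Y]<\infty$ a.s.\ on $F$. Since $s=o(\ell(s))$, the claim
follows from Propositions \ref{prop:conc} and \ref{prop:ell}. The statement
about $S\wedge t$ follows from $1-e^{-\xi}\asymp\xi\wedge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
On $F$ let $\mathcal E_n=\max_{n\le t\le2n}|\nu_\T[S=t]-\bar P_t|$. Combine
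Lemma \ref{lem:identity}, Theorem \ref{thm:wave}, Lemma \ref{lem:shift} and
\eqref{e:Y}. By \eqref{e:h}, we obtain
\begin{equation}\label{e:En}
 \E[\gamma\,\mathcal E_n;F]\le K\av{\one_F\,\cC\,\mathcal E_n}
 \le Kn^{-2}\log^2n .
\end{equation}
Thus $\sum_j4^jj^{-4}\mathcal E_{2^j}<\infty$ a.s.\ on $F$, which gives the
error term. The asymptotics of $\bar P_t$ are in Theorem \ref{thm:wave}. As
$\beta<1$, the error is $o(\bar P_t)$, and the tail asymptotics follow by
summation.

For the converse, Theorem \ref{thm:laplace} and (T) show that $\lambda$ is
regularly varying with index $\beta$. If $m<\infty$, then $\beta=1/2$ and
\eqref{e:R} holds with $\alpha=1$. If $m=\infty$, then $\Psi$ is regularly
varying with index $1/\beta$. By the monotone density theorem, $\kappa$ is
regularly varying with index $1/\beta-1>0$. This index is at most $1$, by
concavity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mf}]
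For $m<\infty$, use Proposition \ref{prop:ell} and Theorem \ref{thm:local}
with $\beta=1/2$ and $\lambda(s)=\sqrt{2s}/\sigma$. For $m=\infty$ we have
$\Psi(\xi)/\xi^2\to\infty$, so $\lambda(s)=o(\sqrt s)$. Now apply Theorem
\ref{thm:laplace} and the bound
$(1-e^{-1})\,\nu_\T[S>t]\le E_{\nu_\T}[1-e^{-S/t}]$.
\end{proof}

\section{Annealed asymptotics}\label{sec:annealed}

\begin{proof}[Proof of Theorem \ref{thm:annealed}(i)]
By Cauchy--Schwarz, Lemma \ref{lem:moments}(i), Proposition \ref{prop:conc}
and \eqref{e:Y},
\begin{align*}
 \E\big[|y-\ell|;F\big]^2&\le\E\big[\gamma(y-\ell)^2;F\big]\,
 \E[\gamma^{-1};F]\le Ks\,\ell=o(\ell^2),\\
 \E\big[\ET[Y]/\cC;F\big]^2&\le\E\big[\theta\,\ET[Y^2];F\big]\,
 \E\big[(1+\cC)/\cC^2;F\big]<\infty .
\end{align*}
With \eqref{e:compare}, this gives the annealed form of Theorem
\ref{thm:laplace}. Under \eqref{e:R}, since $\mathcal E_n\le K$,
\[
 \E[\mathcal E_n;F]\le n^{\eps/2}\,\E[\gamma\,\mathcal E_n;F]
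 +K\,\Prob[0<\gamma<n^{-\eps/2}]=O(n^{-2+\eps}),
\]
by \eqref{e:En} and Lemma \ref{lem:moments}(i). The remaining statements
follow as in the quenched case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:annealed}(ii)]
We choose a law whose annealed tail is dominated, at certain scales, by a
degree that a typical tree does not display near its root. Let $k_1=100$ and
$k_{j+1}=\lceil e^{k_j}\rceil$. Set $p_{k_j}=1/k_j$ and $p_{k_j^4}=2^{-j-1}$
for $j\ge1$, and put the remaining mass on $2$. Every vertex has at least two
children, so $\gamma\ge1/2$ and $1\le Z/2\le\cC\le Z$.

Let $j\to\infty$, and write $k=k_j$, $d=k_{j-1}^4$ and $t=(1-\bg)k/2$. Then
$d\le\log^4k$, and $2^j\le\log\log k$ for large $j$. Summing
\eqref{e:identity} gives
\[
 \cC\,\nu_\T[S>t]=\PT[|\fF_o|+Y>t]-\PT[Y>t].
\]
By \eqref{e:Y}, $\av{\PT[Y>t/2]}=o(k^{-2})$. Also $1/\cC\le Kh(\cC)$.

\emph{The annealed tail.} Given $Z=k$, the annealed number of open edges at
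$o$ is $\mathrm{Bin}(k,1-\bg)$, which exceeds $t$ with probability tending to
$1$. Since $p_k=1/k$, and $\cC\le k$ on $\{Z=k\}$, we get
$\E[\nu_\T[S>t]]\ge(1-o(1))k^{-2}$.

\emph{The quenched tail.} It suffices to prove that
$k^2\PT[|\fF_o|>t/2]\to0$ in probability, since we may then pass to an a.s.\
convergent subsequence. Call a vertex \emph{big} if it has at least $k$
children. All other vertices have at most $d$ children. Let
$Q_0\phi=\one\{Z<k\}Q\phi$. Using the event $\{Z=k^4\}$ as in the proof of
Lemma \ref{lem:Q}(ii), we find that
\begin{equation}\label{e:Q0}
 \av{Q_0\phi}\le(1-c2^{-j})\av\phi,\qquad\phi\ge0 .
\end{equation}

The $\PT$-probability that $\fF_o$ contains a big vertex is at most
\[
 \sum_{n\le4^j}Q_0^n\one\{Z=k\}+\sum_{n>4^j}Q_0^n\one\{Z=k\}
 +\sum_{n\ge0}Q_0^n\one\{Z>k\}.
\]
At most $d^n$ vertices of generation $n$ have no big strict ancestor. So the
first sum vanishes outside an event of $\Prob$-probability at most
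$(4^j+1)d^{4^j}/k\to0$. Next, $\av{\one\{Z=k\}}\le2k^{-2}$ and
$\av{\one\{Z>k\}}\le2k^{-4}$. By \eqref{e:Q0}, the other two sums have average
at most $K2^j(e^{-c2^j}k^{-2}+k^{-4})=o(k^{-2})$.

If $\fF_o$ contains no big vertex, then it equals $\fF^*$, the set of vertices
of $\fF_o$ that are not big and have no big ancestor. Let
$M_r=\ET[|\fF^*|^r]$ for $r\ge1$. Decompose $|\fF^*|$ over the children of $o$
and expand the $r$-th power. The terms in which all $r$ factors come from one
child give $Q_0M_r$. There are at most $(d+1)^r$ other terms, and each is a
product of factors $\theta_i(M_{r'})_i$ over distinct children $i$, with
$r'<r$. We use independence of the subtrees and \eqref{e:Q0}, first for
$\fF^*$ cut off at a finite depth so that all moments are finite. For $r\le3$
this gives
\[
 \av{M_r}\le K2^jd^r\Big(1+\sum_{1\le r'<r}\av{M_{r'}}\Big)^r .
\]
Hence $\av{M_3}=k^{o(1)}$, and by Markov's inequality
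$\av{\PT[|\fF^*|>t/2]}\le k^{-3+o(1)}$. Since $h(\cC)>0$, these bounds on
averages give the required convergence in probability.
\end{proof}

\end{document}
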